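\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\le\leqslant
\let\m\mathbf
\let\ld\backslash
\let\sle\sqsubseteq
\let\sge\sqsupseteq
\newcommand\nein{\mathord{\sim}}
\newcommand\no{\mathord{-}}
\newcommand\up{\mathord{\uparrow}}
\newcommand\C{\mathsf{C}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\cod{cod}

\title{Glueing Residuated and Involutive PO-Semigroups\\ without Balance or Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a decomposition and glueing theorem for residuated partially ordered semigroups in which the self-residuals $x/x$ and $x\ld x$ may differ and need not be positive. A structure belongs to our class, which we call \emph{weakly steady}, if and only if it is the glueing of an integrally closed residuated category along two families of transition maps subject to three order conditions, and these data are unique. This contains the structure theorem of Gil-F\'erez, Jipsen, and Sugimoto for locally integral involutive po-semigroups, as well as its later extension to steady residuated semigroups. It applies to every involutive po-semigroup with local identities, and to every finite cyclic involutive po-monoid, in which the elements $x\cdot\nein x$ are idempotent. We also prove that every finite idempotent involutive po-semigroup is commutative.
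\end{abstract}

\section{Introduction}

A \emph{residuated semigroup} is a structure $\m A=(A,\le,\cdot,\ld,/)$ in which $\le$ is a partial order, the product is associative, and
\[
xy\le z\iff y\le x\ld z\iff x\le z/y.
\]
Residuated lattices, quantales, and partially ordered groups all have reducts of this kind. When the residuals come from two mutually inverse negations $\nein$ and $\no$, one speaks of an \emph{involutive po-semigroup}, or \emph{ipo-semigroup}. Each element has two self-residuals, $\ell(x)=x/x$ and $r(x)=x\ld x$, and we call $\m A$ \emph{balanced} if they always agree. Their common value is then written $1_x$. An element $p$ is \emph{positive} if $x\le px$ and $x\le xp$ for all $x$.

Gil-F\'erez, Jipsen, and Sugimoto~\cite{GJS} determined the structure of \emph{locally integral} ipo-semigroups. By their Proposition~3.3, this class is defined by four conditions: balance, positivity of $1_x$, the inequality $xx\le x$, and idempotence of $x\cdot\nein x$. Their main theorem says that its members are exactly the glueings of semilattice directed systems of integral ipo-monoids and monoid homomorphisms that satisfy four conditions, named (za), (bal), (mon), and (lax). Bonzio, Gil-F\'erez, Jipsen, P\v{r}enosil, and Sugimoto~\cite{B24,B25} removed integrality and the negations. They describe the \emph{steady} residuated semigroups, namely the balanced ones in which every $1_x$ is positive and $1_{xy}=1_{x\ld y}=1_{x/y}=1_x1_y$, as sums of integrally closed residuated monoids.

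Our main result, Theorem~\ref{thm:main}, removes balance and positivity as well. We regard an element $x$ as an arrow from $\ell(x)$ to $r(x)$. In a \emph{weakly steady} residuated semigroup these arrows form a residuated category whose objects form a semilattice, and each arrow can be transported upward along the semilattice in two ways. The transports recover the operations and the order. Conversely, three conditions on an abstract system of this kind are necessary and sufficient for it to arise in this way. Balance now corresponds to the special case in which every arrow is a loop, and positivity to the case in which the first transport preserves identities. When both hold, we recover the steady case.

For ipo-semigroups the hypotheses are often automatic. We show in Theorem~\ref{thm:zeros} that, in the presence of local identities, idempotence of $x\cdot\nein x$ already implies weak steadiness. For finite cyclic ipo-monoids this one equation suffices, with no form of balance assumed. We give finite lattice-ordered examples in which positivity or balance fails. Finally, we show in Theorem~\ref{thm:idempotent} that finite idempotent ipo-semigroups are commutative. Hence the descriptions of the finite commutative idempotent structures in~\cite{JTV} and~\cite{GJS} cover all finite idempotent involutive residuated lattices and ipo-semigroups, respectively.

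Decompositions along $x\mapsto 1_x$ appear earlier in~\cite{Je22,JTV,GJL}, and their multiplicative part is a P\l onka sum~\cite{Pl}. Recently Jenei~\cite{Je26a,Je26b} has obtained reconstruction theorems without steadiness by merging components. They still require the left and right local units to coincide and be positive, so they neither contain nor are contained in our theorem. We do not treat such coarser decompositions, some of which are also studied in~\cite{B25}. We borrow two ideas. The use of two families of maps, the formula for the order, and the shape of the order conditions come from~\cite{B24,B25}, building on~\cite{GJS}. Recovering a product from an ordered category is the idea of the Ehresmann--Schein--Nambooripad theorem and of Lawson's extension of it~\cite{La91,La98}. Those theorems do not apply directly here, since our local identities need not be closed under products.

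Section~2 collects the preliminaries. Section~3 decomposes weakly steady residuated semigroups, and Section~4 proves the converse and specializes it to the involutive case. Section~5 contains the criteria for weak steadiness and the examples, and Section~6 treats idempotent ipo-semigroups.

\section{Residuated and involutive partially ordered semigroups}

In a residuated semigroup the product is monotone, the residuals are monotone in the numerator and antitone in the denominator, and
\[
(xy)\ld z=y\ld(x\ld z),\qquad z/(xy)=(z/y)/x,\qquad x\ld(y/z)=(x\ld y)/z.
\]
An \emph{ipo-semigroup} is a poset with an associative product and mutually inverse antitone maps $\nein$ and $\no$ such that
\[
xy\le z\iff y\cdot\nein z\le\nein x\iff\no z\cdot x\le\no y.\tag{rot}
\]
It is \emph{cyclic} if $\nein x=\no x$ for all $x$. We recall from~\cite[Section~2]{GJS} that it is residuated, with
\[
z/y=\no(y\cdot\nein z)=\no z\ld\no y\qquad\text{and}\qquad x\ld z=\nein(\no z\cdot x)=\nein x/\nein z.
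\]
Put $\nu x=\nein\nein x$. The map $\nu$ is an automorphism, because $\nein(xy)=y\ld\nein x=\nein y/\nu x=\no(\nu x\cdot\nu y)$. The same formulas give
\begin{equation}\label{eq:neg}
\begin{aligned}
x\cdot\nein x&=\nein\ell(x),&\qquad \ell(\nein x)&=r(x),&\qquad r(\nein x)&=\nu\ell(x),\\
\no x\cdot x&=\no r(x),& r(\no x)&=\ell(x),& \ell(\no x)&=\nu^{-1}r(x).
\end{aligned}
\end{equation}
An \emph{ipo-monoid} is an ipo-semigroup with a global identity $1$. Equivalently~\cite[Section~2]{GJS}, it is a monoid with a partial order and two unary operations such that, for $0=\no1$,
\[
x\cdot\nein y\le0\iff x\le y\iff\no y\cdot x\le0.\tag{ineg}
\]
Arguments ``by symmetry'' refer to reversing the product. This exchanges the two residuals, the two negations, and $\ell$ and $r$.

A residuated semigroup \emph{has one-sided identities} if it satisfies
\[
\ell(x)\cdot x=x=x\cdot r(x)\qquad\text{and}\qquad\ell(x)\ld x=x=x/r(x).\tag{id}
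\]
This holds whenever all self-residuals are positive, and so in every residuated monoid. In an ipo-semigroup the second pair of equations follows from the first, since $\ell(x)\ld x=\nein(\no x\cdot r(\no x))$ and $x/r(x)=\no(\ell(\nein x)\cdot\nein x)$. Thus an ipo-semigroup \emph{has local identities}, in the sense of~\cite{GJS}, exactly when it is balanced and satisfies (id). We write
\[
P=\{p\in A:\ell(p)=p=r(p)\}\qquad\text{and}\qquad A_{pq}=\{x\in A:\ell(x)=p,\ r(x)=q\}.
\]

\begin{lemma}\label{lem:basic}
If $\m A$ has one-sided identities, then the elements of $P$ are idempotent and, for all $x,y\in A$,
\[
\ell(x),r(x)\in P,\qquad \ell(x)\le\ell(xy),\qquad r(y)\le r(xy).
\]
\end{lemma}

\begin{proof}
If $p\in P$, then $pp=\ell(p)p=p$. For $p=x/x$ we have $p/p=x/(px)=p$ and $p\ld p=(p\ld x)/x=p$. Also, $pxy=xy$ gives $p\le\ell(xy)$. The claims about $r$ follow by symmetry.
\end{proof}

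\section{Weakly steady residuated semigroups}

We call a residuated semigroup \emph{weakly steady} if it has one-sided identities, satisfies the equations
\[
\begin{aligned}
\ell(xy)&=\ell(x\cdot\ell(y)),&\qquad r(y/x)&=\ell(x\cdot r(y)),\\
r(yx)&=r(r(y)\cdot x),& \ell(x\ld y)&=r(\ell(y)\cdot x),
\end{aligned}\tag{st}
\]
and is \emph{weakly balanced}:
\[
\text{if }x\le y,\text{ then}\quad\ell(x)=\ell(y)\iff r(x)=r(y).\tag{wb}
\]
The left column of (st) consists of the congruence conditions familiar from Ehresmann semigroups~\cite{La91}. Every steady residuated semigroup is weakly steady: (wb) is trivial, and both sides of each equation in (st) equal $1_x1_y$.

The components of~\cite{GJS,B25} will be replaced by a single category. We compose arrows from left to right, and write $\C_{pq}$ for the set of arrows from $p$ to $q$ and $1_p$ for the identity at $p$. A \emph{residuated category} is a small category $\C$ with a partial order $\preceq$ on each $\C_{pq}$ and operations $\ld\colon\C_{pq}\times\C_{ps}\to\C_{qs}$ and $/\colon\C_{ps}\times\C_{qs}\to\C_{pq}$ such that
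\[
xy\preceq z\iff y\preceq x\ld z\iff x\preceq z/y
\qquad(x\in\C_{pq},\ y\in\C_{qs},\ z\in\C_{ps}).
\]
The notation $x\preceq y$ always includes the assertion that $x$ and $y$ are parallel. We call $\C$ \emph{integrally closed} if $x/x=1_p$ and $x\ld x=1_q$ for all $x\in\C_{pq}$.

For the rest of this section, $\m A$ is weakly steady.

\begin{lemma}\label{lem:category}
The sets $A_{pq}$, with the order and operations of $\m A$, form an integrally closed residuated category with object set $P$ and identities $1_p=p$.
\end{lemma}

\begin{proof}
We only have to check that the operations land in the correct sets. Let $x\in A_{pq}$, $y\in A_{qs}$, and $z\in A_{ps}$. By (st), $\ell(xy)=\ell(xq)=p$ and $r(xy)=r(qy)=s$. Also $\ell(x\ld z)=r(px)=q$, so $x(x\ld z)\in A_{pt}$ for $t=r(x\ld z)$. Since $x(x\ld z)\le z$, (wb) gives $t=s$. By symmetry, $z/y\in A_{pq}$.
\end{proof}

Without positivity, the product cannot serve as the join of $P$. Instead we define, for $p,v\in P$,
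\[
p\sle v\iff pv=vp\in A_{vv}.
\]

\begin{lemma}\label{lem:semilattice}
Let $p,q,v\in P$ and $x\in A$.
\begin{enumerate}
\item If $\ell(pv)=v$ or $r(vp)=v$, then $p\sle v$.
\item If $px=x$ or $p\ld x=x$, then $p\sle\ell(x)$. If $xp=x$ or $x/p=x$, then $p\sle r(x)$.
\item If $p\sle v$, then $p\le pv\le v$.
\item The relation $\sle$ is a partial order with binary joins $\sqcup$. If $v=p\sqcup q$, then $pq=pvq\in A_{vv}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\ell(pv)=v$. By Lemma~\ref{lem:basic}, $p\le v$, so $pv\le v$ and $vp\le v$. By (wb), $pv\in A_{vv}$, and hence $vpv=pv$. Then $v\le\ell(vp)\le\ell(vpv)=v$, and (wb) gives $vp\in A_{vv}$. Therefore $vp=vpv=pv$. The other case is symmetric.

(2) Put $v=\ell(x)$. By (st), $px=x$ implies $\ell(pv)=v$, and $p\ld x=x$ implies $r(vp)=v$. Now apply (1) and symmetry.

(3) Put $e=pv=vp$. We have $p\le\ell(e)=v$, and so $e\le v$. Moreover, $p\le v=e\ld e=p\ld(v\ld e)=p\ld e$, whence $p=pp\le e$.

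(4) Reflexivity is clear, and antisymmetry follows from (3). Suppose that $p\sle v\sle w$. By (3), $pw\le pvw\le pww=pw$. Since $r(pv)=v$, (st) gives $r(pw)=r(pv\cdot w)=r(vw)=w$. As $pw\le w$, we get $\ell(pw)=w$ by (wb), and $p\sle w$ by (1).

For arbitrary $p$ and $q$, put $z=p\ld((pq)/q)$ and $v=r(z)$. Then $p\le z$ and $p\ld z=z=z/q$, because $p$ and $q$ are idempotent. From $pv\le zv=z$ we obtain $v\le p\ld z=z$. Hence $\ell(z)=v$ by (wb), and $p,q\sle v$ by (2). Now $pq\le pvq$ by (3), while $v\le z$ means that $pvq\le pq$. Thus $pq=(pv)(vq)\in A_{vv}$. Finally, if $p,q\sle w$, then $\ell(p\cdot qw)=\ell(pw)=w$ by (st). Since $v\cdot pqw=pqw$, part (2) gives $v\sle w$.
\end{proof}

We write $\up p=\{s:p\sle s\}$. The identities need not be central, but the next lemma shows that an identity above $\ell(x)$ can be moved across $x$, at the cost of replacing it by another one.

\begin{lemma}\label{lem:transport}
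Let $x\in A_{pq}$, $p\sle s\sle u$, and $t=r(sx)$.
\begin{enumerate}
\item We have $q\sle t$ and $s\ld x\le x\le sx$.
\item We have $sx=xt$ and $s\ld x=x/t$, and both elements lie in $A_{st}$.
\item We have $usx=ux$ and $u\ld(s\ld x)=u\ld x$.
\item The map $s\mapsto r(sx)$ is an order isomorphism from $(\up p,\sle)$ onto $(\up q,\sle)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $sxq=sx$, Lemma~\ref{lem:semilattice}(2) gives $q\sle t$. Since $p\le sp=ps$, we have $x=px\le spx=sx$ and $s\ld x=s\ld(p\ld x)=(ps)\ld x\le p\ld x=x$.

(2) By (st), $\ell(sx)=\ell(sp)=s$ and $\ell(s\ld x)=r(ps)=s$. By symmetry, $r(xt)=t=r(x/t)$ and $x/t\le x\le xt$. Also $xt\le sxt=sx$. Thus each of $xt$, $s\ld x$, and $x/t$ lies below $sx\in A_{st}$ and shares its left or its right identity. By (wb), all three lie in $A_{st}$. Then (id) gives $xt=sxt=sx$ and $s\ld x=(s\ld x)/t=s\ld(x/t)=x/t$.

(3) By (1) and $s\le u$, we have $ux\le usx\le uux=ux$ and
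\[
u\ld(s\ld x)\le u\ld x=(uu)\ld x\le(su)\ld x=u\ld(s\ld x).
\]

(4) By (1), (2), and their symmetric versions, the map is a bijection with inverse $t\mapsto\ell(xt)$. It is monotone, because $uxt=usx=ux$ implies $t\sle r(ux)$. Its inverse is monotone by symmetry.
\end{proof}

We now abstract these properties. A \emph{directed system} on a residuated category $\C$ consists of a join-semilattice order $\sle$ on its objects and, for every $x\in\C_{pq}$, an order isomorphism $\alpha_x\colon\up p\to\up q$ together with arrows
\[
\varphi_s(x),\ \psi_s(x)\ \in\ \C_{s,\alpha_x(s)}\qquad(s\sge p).
\]
Put $\Phi(x)=\{\varphi_s(x):s\sge p\}$ and $\Psi(x)=\{\psi_s(x):s\sge p\}$. For sets of arrows, let $XY$, $X\ld Y$, and $X/Y$ denote the sets of all values of the operation that are defined in $\C$. We require:
\begin{enumerate}
\item[(D1)] If $p=\dom x\sle s\sle u$, then $\varphi_p(x)=x=\psi_p(x)$, $\varphi_u\varphi_s(x)=\varphi_u(x)$, and $\psi_u\psi_s(x)=\psi_u(x)$.
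\item[(D2)] Whenever the operation on the left-hand side is defined in $\C$,
\[
\Phi(xy)=\Phi(x)\Phi(y),\qquad\Psi(x\ld y)=\Phi(x)\ld\Psi(y),\qquad\Psi(y/x)=\Psi(y)/\Phi(x).
\]
\end{enumerate}
For instance, the first equation of (D2) says that $\varphi_s(xy)=\varphi_s(x)\varphi_{\alpha_x(s)}(y)$. For $t\sge\cod x$, let $\varphi^t(x)$ and $\psi^t(x)$ be the unique members of $\Phi(x)$ and $\Psi(x)$ with codomain $t$.

The \emph{glueing} of the system is the set of all arrows of $\C$ with the following relation and total operations, where the right-hand sides are computed in $\C$:
\[
\begin{aligned}
x\cdot y&=\varphi^v(x)\,\varphi_v(y)&\qquad&\text{for }v=\cod x\sqcup\dom y,\\
y/x&=\psi^v(y)/\varphi^v(x)&&\text{for }v=\cod x\sqcup\cod y,\\
x\ld y&=\varphi_v(x)\ld\psi_v(y)&&\text{for }v=\dom x\sqcup\dom y,\\
x\le y&\iff\varphi_v(x)\preceq\psi_v(y)&&\text{for }v=\dom x\sqcup\dom y.
\end{aligned}
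\]
By (D1), these operations extend those of $\C$, and $\le$ agrees with $\preceq$ on arrows with a common domain.

\begin{theorem}\label{thm:decomposition}
Let $\m A$ be weakly steady. The assignments $\alpha_x(s)=r(sx)$, $\varphi_s(x)=sx$, and $\psi_s(x)=s\ld x$ define a directed system on the category of Lemma~\ref{lem:category}, and its glueing is $\m A$.
\end{theorem}

\begin{proof}
By (id) and Lemma~\ref{lem:transport}, the data are of the required form, (D1) holds, and $\varphi^t(x)=xt$ and $\psi^t(x)=x/t$. Let $x\in A_{pq}$, $s\sge p$, and $t=\alpha_x(s)$. For every $y$,
\[
s(xy)=(sx)(ty)\qquad\text{and}\qquad t\ld(x\ld y)=(xt)\ld y=(s\cdot sx)\ld y=(sx)\ld(s\ld y).
\]
As $s$ ranges over $\up p$, $t$ ranges over $\up q$. This gives the first two equations of (D2), and the third follows by symmetry.

Now let $p'=\ell(y)$. For $v=q\sqcup p'$, Lemma~\ref{lem:semilattice}(4) gives $xy=xqp'y=xqvp'y=(xv)(vy)$. For $v=p\sqcup p'$, the same lemma and $y=p'\ld y$ give
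\[
x\ld y=(p'px)\ld y=(p'vpx)\ld y=(vx)\ld y=(vx)\ld(v\ld y).
\]
The formula for $y/x$ is symmetric. Keep $v=p\sqcup p'$. If $x\le y$, then $q\le x\ld y=(vx)\ld(v\ld y)$, so $vx=vxq\le v\ld y$, and these two arrows are parallel by (wb). Conversely, $vx\le v\ld y$ implies $x\le vx\le v\ld y\le y$.
\end{proof}

\section{Glueing Constructions}

We turn to the question of which directed systems come from weakly steady residuated semigroups. Associativity needs no further assumption.

\begin{lemma}\label{lem:assoc}
In the glueing of a directed system, the equations of \textup{(D2)} hold for all $x$ and $y$, with the left-hand sides computed in the glueing. Moreover, the product is associative.
\end{lemma}

\begin{proof}
By (D1), $\Phi(\varphi_v(x))$ consists of the members of $\Phi(x)$ with domain in $\up v$. Since $\alpha_x$ is an order isomorphism, $\Phi(\varphi^v(x))$ consists of those with codomain in $\up v$. The same holds for $\Psi$.

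Let $v=\cod x\sqcup\dom y$. The middle object of any composable pair in $\Phi(x)\times\Phi(y)$ lies in $\up v$, so
\[
\Phi(x)\Phi(y)=\Phi(\varphi^v(x))\,\Phi(\varphi_v(y))=\Phi(x\cdot y)
\]
by (D2). For the residuals, use the common domain or the common codomain in place of the middle object. Finally, composition of sets of arrows is associative, and $x$ is recovered from $\Phi(x)$, or from $\Psi(x)$, as the member with the least domain. Hence the product is associative.
\end{proof}

The relation $\le$ is governed by three conditions, the last of which is a strict form of order reflection:
\begin{align*}
&\text{if }x\preceq y\text{ and }\dom x\sle s,\text{ then }\varphi_s(x)\preceq\varphi_s(y)\text{ and }\psi_s(x)\preceq\psi_s(y);\tag{mon}\\
&\text{if }\dom x\sle s,t\text{ and }v=s\sqcup t,\text{ then }\varphi_v\psi_s(x)\preceq\psi_v\varphi_t(x);\tag{lax}\\
&\text{if }\dom x=\dom y\sqsubset s\text{ and }\varphi_s(x)\preceq\psi_s(y),\text{ then }x\preceq y\text{ and }x\neq y.\tag{ref}
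\end{align*}
In terms of the glueing, (lax) says that $\psi_s(x)\le\varphi_t(x)$.

\begin{lemma}\label{lem:witness}
If a directed system satisfies \textup{(ref)}, then $x\le y$ holds in its glueing if and only if $x'\preceq y'$ for some $x'\in\Phi(x)$ and $y'\in\Psi(y)$.
\end{lemma}

\begin{proof}
The forward implication is immediate. Suppose that $\varphi_s(x)\preceq\psi_s(y)$ and let $v=\dom x\sqcup\dom y$, so that $v\sle s$. If $v=s$, we are done. Otherwise, apply (D1) and (ref) to $\varphi_v(x)$ and $\psi_v(y)$.
\end{proof}

\begin{proposition}\label{prop:glueing}
The glueing of a directed system satisfying \textup{(mon)}, \textup{(lax)}, and \textup{(ref)} is a residuated semigroup.
\end{proposition}

\begin{proof}
By (D1), $\le$ is reflexive and $\psi_s(x)\le x$ for all $s\sge\dom x$. Suppose that $x\le y$ and $y\le z$, say $\varphi_s(x)\preceq\psi_s(y)$ and $\varphi_t(y)\preceq\psi_t(z)$. For $v=s\sqcup t$, (D1), (mon), and (lax) give
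\[
\varphi_v(x)=\varphi_v\varphi_s(x)\preceq\varphi_v\psi_s(y)\preceq\psi_v\varphi_t(y)\preceq\psi_v\psi_t(z)=\psi_v(z).
\]
So $x\le z$ by Lemma~\ref{lem:witness}.

Next, suppose that $x\le y\le x$ and let $v=\dom x\sqcup\dom y$. Then $\varphi_v(x)\le\psi_v(y)\le y\le x$. By transitivity $\varphi_v(x)\le x$, that is, $\varphi_v(x)\preceq\psi_v(x)$. Condition (ref) forces $v=\dom x$. Likewise $v=\dom y$, so $x\preceq y\preceq x$ and $x=y$.

Finally, by Lemmas~\ref{lem:assoc} and~\ref{lem:witness}, the inequalities $x\cdot y\le z$, $y\le x\ld z$, and $x\le z/y$ assert the existence of $x'\in\Phi(x)$, $y'\in\Phi(y)$, and $z'\in\Psi(z)$ such that, respectively,
\[
x'y'\preceq z',\qquad y'\preceq x'\ld z',\qquad x'\preceq z'/y'
\]
holds in $\C$. Each of these requires $\cod x'=\dom y'$, $\dom x'=\dom z'$, and $\cod y'=\cod z'$, and they are then equivalent by residuation in $\C$.
\end{proof}

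Combining the two directions gives the main theorem.

\begin{theorem}\label{thm:main}
The weakly steady residuated semigroups are exactly the glueings of the directed systems on integrally closed residuated categories that satisfy \textup{(mon)}, \textup{(lax)}, and \textup{(ref)}. Such a system is determined by its glueing $\m A$, up to the names of the objects. Furthermore:
\begin{enumerate}
\item $\m A$ is balanced if and only if $\C_{pq}=\emptyset$ whenever $p\ne q$.
\item All self-residuals of $\m A$ are positive if and only if $\varphi_s(1_p)=1_s$ whenever $p\sle s$.
\item $\m A$ has a global identity if and only if the conditions in \textup{(2)} hold and there is a least object.
\end{enumerate}
\end{theorem}

\begin{proof}
A weakly steady $\m A$ is the glueing of the system of Theorem~\ref{thm:decomposition}. This system satisfies (mon), since $x\le y$ implies $sx\le sy$ and $s\ld x\le s\ld y$, and these pairs are parallel by (wb). It satisfies (lax), since $s\ld x\le x\le tx$. Under the hypothesis of (ref) we have $x\le sx\le s\ld y\le y$, so $x\preceq y$ by (wb). Here $x=y$ would give $x=sx$, contrary to $\ell(x)\ne s$.

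Conversely, let $\m A$ be the glueing of a system as in the statement. It is a residuated semigroup by Proposition~\ref{prop:glueing}. Since $\C$ is integrally closed, $\ell(x)=1_{\dom x}$ and $r(x)=1_{\cod x}$. The equations (id) are therefore computed in $\C$, where they hold by the identity laws and residuation. For $x\in\C_{pq}$, the definition of the glueing gives
\[
\begin{aligned}
\dom(x\cdot y)&=\alpha_x^{-1}(q\sqcup\dom y),&\qquad\cod(y/x)&=\alpha_x^{-1}(q\sqcup\cod y),\\
\cod(y\cdot x)&=\alpha_x(p\sqcup\cod y),&\dom(x\ld y)&=\alpha_x(p\sqcup\dom y),
\end{aligned}
\]
and (st) follows.

To prove (wb), let $x\le y$, $p=\dom x$, and $p'=\dom y$. If $p=p'$, then $x\preceq y$, so the codomains agree. If the codomains agree, then $z=y/x$ lies in $\C_{p'p}$ and $1_p\le z$. Hence $1_{p'}\cdot1_p\le1_{p'}\cdot z=z$, and so $1_{p'}\le z/1_p=z$. The arrows $1_{p'}$ and $z$ have the same domain, so they are parallel and $p=p'$. Thus $\m A$ is weakly steady.

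For uniqueness, note that the category of Lemma~\ref{lem:category} is $\C$, with $p$ renamed $1_p$. The equation $\Phi(1_p)=\Phi(1_p)\Phi(1_p)$ shows that the bijection $\alpha_{1_p}$ is idempotent, so it is the identity. Hence $1_p\cdot1_q\in\C_{vv}$ for $v=p\sqcup q$, and the semilattice is that of Lemma~\ref{lem:semilattice}(4). Also, $1_s\cdot x=\varphi_s(x)$ and $1_s\ld x=\psi_s(x)$ for $s\sge\dom x$. So the system is that of Theorem~\ref{thm:decomposition}, and we may identify $p$ with $1_p$.

Claim (1) is now clear. If $p$ is positive and $p\sle s$, then $s\le sp\le s$. Conversely, assume that $ps=sp=s$ whenever $p\sle s$. Given $p$ and $x$, put $q=\ell(x)$ and $v=p\sqcup q$. Then $px=pqx=pvqx=vx\geqslant x$, and by symmetry $xp\geqslant x$. This proves (2). If moreover $p$ is the least object, then $v=q$, so $px=x$ and likewise $xp=x$. Conversely, a global identity belongs to $P$ and is the least object by Lemma~\ref{lem:semilattice}(2). It lies below every self-residual, so these are positive.
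\end{proof}

In the involutive case a single family of maps is enough. An \emph{ipo-category} is a residuated category with mutually inverse permutations $\nein$ and $\no$ of its arrows, each mapping $\C_{pq}$ antitonically to $\C_{qp}$, such that $\nein1_p=\no1_p$ and
\[
y/x=\no(x\cdot\nein y),\qquad x\ld y=\nein(\no y\cdot x)
\]
whenever these residuals are defined. An \emph{involutive system} is a directed system on an integrally closed ipo-category that satisfies (mon), (lax), (ref), and
\[
\no\Phi(\nein x)=\Psi(x)=\nein\Phi(\no x).\tag{bal}
\]
We equip its glueing with the negations of $\C$.

\begin{corollary}\label{cor:involutive}
The glueings of involutive systems are exactly the weakly steady ipo-semigroups in which $\nein p=\no p$ for all $p\in P$. The last condition is automatic for those that are cyclic or balanced.
\end{corollary}

\begin{proof}
In such an ipo-semigroup $\nu$ fixes $P$ pointwise, so both negations map $A_{pq}$ to $A_{qp}$ by~\eqref{eq:neg}. Its category is therefore an ipo-category, and (bal) follows from $x/t=\no(t\cdot\nein x)$ and $s\ld x=\nein(\no x\cdot s)$.

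Conversely, the glueing of an involutive system is weakly steady by Theorem~\ref{thm:main}. By Lemma~\ref{lem:assoc} and (bal),
\[
\Psi(y/x)=\Psi(y)/\Phi(x)=\no\big(\Phi(x)\Phi(\nein y)\big)=\no\Phi(x\cdot\nein y)=\Psi(\no(x\cdot\nein y)).
\]
Thus $y/x=\no(x\cdot\nein y)$ for all $x$ and $y$, and similarly $x\ld y=\nein(\no y\cdot x)$. If $x'\preceq y'$ witnesses $x\le y$ as in Lemma~\ref{lem:witness}, then by (bal), $\nein y'\preceq\nein x'$ witnesses $\nein y\le\nein x$. The same holds for $\no$. So the negations are antitone, and residuation becomes (rot).

Finally, in the balanced case, $\nu p=r(\nein p)=\ell(\nein p)=p$ by~\eqref{eq:neg}.
\end{proof}

\begin{remark}\label{rem:recover}
In case (1) of Theorem~\ref{thm:main}, $\C$ is a disjoint union of integrally closed residuated monoids, and the product is their P\l onka sum along \emph{semigroup} homomorphisms. When (2) also holds, we obtain the steady residuated semigroups of~\cite{B25}.

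To recover the main theorem of~\cite{GJS}, take the monoids to be integral ipo-monoids, with least elements $0_p$. Condition (bal) becomes $\no\varphi_s(\nein x)=\nein\varphi_s(\no x)$, this common value being $\psi_s(x)$. The parts of (D1), (D2), and (mon) concerning $\psi$ then follow from those concerning $\varphi$. The hypothesis of (ref) reads $\varphi_s(x\cdot\nein y)=0_s$, with $p=\dom x\sqsubset s$, and by (mon) it implies $\varphi_s(0_p)=0_s$. Conversely, the latter equation violates (ref) for $x=y=1_p$. So (ref) reduces to the zero avoidance condition (za) of~\cite{GJS}, namely $\varphi_s(0_p)\ne0_s$ for $p\sqsubset s$.
\end{remark}

\section{Ipo-semigroups with idempotent local zeros}

We say that an ipo-semigroup with one-sided identities \emph{has idempotent local zeros} if, for every $p\in P$, the elements $\nein p$ and $\no p$ coincide and are idempotent. We denote this element by $0_p$. By~\eqref{eq:neg}, both negations then map $A_{pq}$ to $A_{qp}$, and $x\cdot\nein x=0_{\ell(x)}$. In the cyclic or balanced case, the condition amounts to the single equation
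\[
(x\cdot\nein x)^2=x\cdot\nein x.\tag{iz}
\]

\begin{theorem}\label{thm:zeros}
Every ipo-semigroup $\m A$ with one-sided identities and idempotent local zeros satisfies \textup{(st)}. It is weakly steady in each of the following cases:
\begin{enumerate}
\item $\m A$ is balanced.
\item $\m A$ has a global identity and every element below $0$ has an idempotent power.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $x\in A_{pq}$ and $\ell(y)=q$. Then $y\cdot\nein y=0_q=\nein x\cdot\nu x$ and $\nu x\in A_{pq}$, so
\[
xy\cdot\nein y\cdot\nein\nu x=(x\cdot\nein x)(\nu x\cdot\nein\nu x)=0_p0_p=0_p.
\]
By Lemma~\ref{lem:basic}, $p\le\ell(xy)\le\ell(0_p)=p$. Together with symmetry, this proves that
\begin{equation}\label{eq:compose}
A_{pq}\cdot A_{qs}\subseteq A_{ps}.
\end{equation}

Next let $s\le v$ in $P$ and put $z=v0_s$. Since $0_s$ is idempotent, $0_s\le\ell(0_s)=s$, and hence $0_v=v0_v\le z\le v$. Thus $0_v\le\nein z$ as well, so $0_v=0_v0_v\le z\cdot\nein z=0_{\ell(z)}$ and $\ell(z)\le v$. By Lemma~\ref{lem:basic}, $\ell(v0_s)=v$.

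Now take arbitrary $x$ and $y$, and put $s=\ell(y)$ and $v=r(xs)$, so that $s\le v$. The element $xy\cdot\nein y=x0_s=(xs)(v0_s)$ has left identity $\ell(xs)$, by~\eqref{eq:compose}. Therefore
\[
\ell(xs)\le\ell(xsy)=\ell(xy)\le\ell(xy\cdot\nein y)=\ell(xs).
\]
This is the first equation of (st). With~\eqref{eq:neg}, it gives $r(y/x)=\ell(x\cdot\nein y)=\ell(x\cdot r(y))$. The other two equations follow by symmetry. Since balance implies (wb), case (1) is settled.

In case (2), $0$ is idempotent, so $0\le\ell(0)=1$. For $t\in P$ we have $1\le t$ and, by (ineg),
\[
z\le0_t\iff zt\le0\iff tz\le0.
\]
In particular, $z\le0$ implies $z\le0_{r(z)}$. Fix $z\le0$ and put $t_k=r(z^k)$. We claim that $z\le0_{t_k}$ for all $k\geqslant1$. The case $k=1$ was just noted. If $z\le0_{t_k}$, then $t_kz\le0$, and $r(t_kz)=t_{k+1}$ by (st). So $z\le t_kz\le0_{t_{k+1}}$, proving the claim.

Choose $n$ such that $w=z^n$ is idempotent. The powers of $z$ decrease, so $wz=w$ and $w\cdot\nein z=wz\cdot\nein z\le w0\le w$. Hence $\nein z\le r(w)=t_n$, that is, $0_{t_n}\le z$. We conclude that $z=0_{t_n}$, so $\ell(z)=r(z)$ for every $z\le0$.

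Finally, suppose that $x\le y$ with $x\in A_{pq}$ and $y\in A_{pq'}$. Then $\no y\cdot x\le0$, and this element lies in $A_{q'q}$ by~\eqref{eq:compose}. Hence $q=q'$. The other half of (wb) is symmetric.
\end{proof}

Every element of a finite semigroup has an idempotent power, so Corollary~\ref{cor:involutive} yields the following.

\begin{corollary}\label{cor:zeros}
Let $\m A$ be an ipo-semigroup with local identities, or a finite cyclic ipo-monoid. If $\m A$ satisfies \textup{(iz)}, then it is the glueing of a unique involutive system.
\end{corollary}

The next two examples show that removing positivity and removing balance each enlarge the class, even among finite lattice-ordered structures.

\begin{example}
Take two objects $p\sqsubset q$ with no arrows between them. Let $\C_{pp}=\{p\}$, and let $\C_{qq}$ be the commutative integral ipo-monoid on the chain $\bot<b<a<q$ with $aa=a$, $ab=bb=\bot$, and $\nein a=b$. Put $\varphi_q(p)=a$ and $\psi_q(p)=b$. Then (D2) holds because $aa=a$ and $a\ld b=b$, conditions (lax) and (ref) hold because $b<a$, and (mon) and (bal) are clear. The glueing is the chain $\bot<b<p<a<q$. It has local identities and satisfies $xx\le x$ and (iz). However, $pq=a<q$, so $p$ is not positive and $P$ is not closed under products.
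\end{example}

\begin{example}
Let $\m B$ be a finite cyclic ipo-monoid satisfying (iz), and let $G$ be a group of automorphisms of $\m B$, with identity $e$. On $B\times G$ define
\[
(a,g)(b,h)=(a\cdot g(b),gh),\qquad\nein(a,g)=\no(a,g)=(g^{-1}(\nein a),g^{-1}),
\]
and let $(a,g)\le(b,h)$ mean that $a\le b$ and $g=h$. Adjoin bounds $\bot$ and $\top$, exchanged by the negations, with $\bot x=x\bot=\bot$ for all $x$ and $\top x=x\top=\top$ for $x\ne\bot$. The formulas
\[
(a,g)\cdot\nein(b,h)=(a\cdot gh^{-1}(\nein b),gh^{-1}),\qquad\no(b,h)\cdot(a,g)=(h^{-1}(\no b\cdot a),h^{-1}g)
\]
show that (ineg) and (iz) hold on $B\times G$, and the cases involving the bounds are immediate. So Corollary~\ref{cor:zeros} applies. We have $\ell(a,g)=(a/a,e)$ and $r(a,g)=(g^{-1}(a\ld a),e)$. Taking for $\m B$ the square of the three-element Sugihara monoid, with $G$ exchanging the coordinates, we obtain a weakly steady involutive residuated lattice with $20$ elements that is not balanced.
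\end{example}

Some hypothesis such as (1) or (2) is needed in Theorem~\ref{thm:zeros}, as a Rees matrix semigroup shows.

\begin{example}
Let $d$ be the discrete metric on $X=\{1,2\}$. On $X\times\mathbb Z\times X$ define
\begin{gather*}
(i,m,j)(k,n,l)=(i,m+d(j,k)+n,l),\qquad\nein(i,m,j)=\no(i,m,j)=(j,-m,i),\\
(i,m,j)\le(k,n,l)\iff m+d(i,k)+d(j,l)\le n.
\end{gather*}
The triangle inequality makes $\le$ a partial order, and the three conditions in (rot) expand to the same inequality of integers. We have $\ell(i,m,j)=(i,0,i)$ and $r(i,m,j)=(j,0,j)$, so (id) and (iz) hold. But $(1,0,1)\le(1,1,2)$ violates (wb). In particular, (wb) does not follow from (id) and (st).
\end{example}

\section{Idempotent ipo-semigroups}

By~\cite[Corollary~5.2]{GJS}, the following properties of an idempotent ipo-semigroup are equivalent: having local identities, being cyclic, being commutative, and being locally integral with Boolean components. For residuated lattices, the implication from cyclicity to commutativity is credited in~\cite{JTV} to Gil-F\'erez. To our recollection, Jipsen has asked in lectures whether finiteness forces these properties. We show that it does, and that finite orbits of $\nu$ are enough.

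We use McLean's theorem~\cite{McL}: in an idempotent semigroup, the relation ``$xyx=x$ and $yxy=y$'' is a congruence whose quotient is a semilattice. In particular, $xyx=x$ whenever $x$ and $y$ are products with the same set of factors.

\begin{lemma}\label{lem:positive}
Every idempotent ipo-semigroup has one-sided identities and satisfies $x\le\ell(x)$ and $x\le r(x)$. Moreover, $P$ is its set of positive elements, and the product of finitely many elements of $P$ belongs to $P$ and is their join with respect to $\le$.
\end{lemma}

\begin{proof}
From $xx=x$ we get $x\le\ell(x)$, and so $x=xx\le\ell(x)x\le x$. The same holds for $r$. Let $p\in P$ and $y\in A$, and put $w=y\cdot\nein(py)$. By (rot), $w\le\nein p$, and so $p\le\no w$. Also $\nein p\le\ell(\nein p)=p$. Hence $yw=w\le\no w$, and residuation gives
\[
y\le(\no w)/w=\no(ww)=\no w=(py)/y.
\]
Thus $y=yy\le py$, and by symmetry $p$ is positive. Conversely, if $p$ is positive, then $\ell(p)\le\ell(p)p=p\le\ell(p)$, so $p\in P$. Finally, a product of positive elements is positive and lies above each factor. By idempotence, it lies below every common upper bound of the factors.
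\end{proof}

\begin{theorem}\label{thm:idempotent}
An idempotent ipo-semigroup is commutative if and only if every positive element has a finite orbit under $\nu$. In particular, every finite idempotent ipo-semigroup is commutative and is a glueing of Boolean algebras.
\end{theorem}

\begin{proof}
In the commutative case $\nu$ is the identity, by the equivalences quoted above. For the converse, let $p\in P$ and choose $n\geqslant1$ with $\nu^np=p$. Put
\[
p_i=\nu^ip,\qquad u_i=\nein p_i,\qquad t=p_0\cdots p_{n-1},\qquad w=u_0\cdots u_{n-1}.
\]
By Lemma~\ref{lem:positive}, $t\in P$ is the join of the orbit of $p$. So $\nu t=t$, and $0_t:=\nein t=\no t$ lies in $A_{tt}$. We will show that $p=t$.

By~\eqref{eq:neg}, $r(u_i)=p_{i+1}=\ell(u_{i+1})$. Both $u_i$ and $u_{i+1}$ lie below this element, so $u_iu_{i+1}\le u_i$ and $u_iu_{i+1}\le u_{i+1}$. Deleting factors from either end of $w$, we get $w\le u_i$, that is, $p_i\le\no w$, for every $i$. Therefore $t\le\no w$ and
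\begin{equation}\label{eq:w}
w\le0_t.
\end{equation}

Consider $B=\{x\in A:0_t\le x\le t\text{ and }tx=x=xt\}$. For $x,y\in B$ we have $xy\le x$ and $xy\le y$, so $xy=(xy)(xy)\le yx$. Hence the elements of $B$ commute. If $x\in B$, then $t\le r(x)=\ell(\nein x)$ and $t=\nu t\le\nu\ell(x)=r(\nein x)$. Since $t$ is positive and $0_t\le\nein x\le t$, it follows that $\nein x\in B$. Consequently,
\[
\nein x\cdot x=x\cdot\nein x=\nein\ell(x)\le\nein t,
\]
and (rot) gives $\nein x=t\cdot\nein x\le\no x$. By symmetry $\no x\le\nein x$, so $\nu$ fixes $B$ pointwise.

Since $0_t\le u_0\le p\le t$, the element $e=tu_0t$ belongs to $B$. Thus $tu_it=\nu^ie=e$ for all $i$, and
\[
e=(tu_0t)(tu_1t)\cdots(tu_{n-1}t).
\]
This product has the same set of factors as $tu_0\cdots u_{n-1}t=twt$. By positivity, McLean's theorem, and~\eqref{eq:w},
\[
\nein p=u_0\le e=e(twt)e\le t0_tt=\nein t.
\]
Hence $t\le p$, so $p=t$ and $\nu p=p$.

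We have shown that $\nein p=\no p$ for every $p\in P$. Now let $x\in A_{pq}$. Both $x$ and $\nein x$ lie below $r(x)=q=\ell(\nein x)$, so both lie above $0_q$. Then $0_q=0_q0_q\le x\cdot\nein x=0_p$, which gives $p\le q$. By symmetry $q\le p$. Thus the ipo-semigroup has local identities, and the quoted equivalences show that it is commutative and locally integral with Boolean components.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B24} S.~Bonzio, J.~Gil-F\'erez, P.~Jipsen, A.~P\v{r}enosil, and M.~Sugimoto. On the structure of balanced residuated partially ordered monoids. In \emph{Relational and Algebraic Methods in Computer Science}, 2024. arXiv:2410.00604.

\bibitem{B25} S.~Bonzio, J.~Gil-F\'erez, P.~Jipsen, A.~P\v{r}enosil, and M.~Sugimoto. Balanced residuated partially ordered semigroups. arXiv:2505.12024, 2025.

\bibitem{GJL} J.~Gil-F\'erez, P.~Jipsen, and S.~Lodhia. The structure of locally integral involutive po-monoids and semirings. In \emph{Relational and Algebraic Methods in Computer Science}, 2023.

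\bibitem{GJS} J.~Gil-F\'erez, P.~Jipsen, and M.~Sugimoto. Locally integral involutive po-semigroups. \emph{Fundamenta Informaticae} 195, 2025. arXiv:2310.12926.

\bibitem{Je22} S.~Jenei. Group representation for even and odd involutive commutative residuated chains. \emph{Studia Logica} 110, 2022.

\bibitem{Je26a} S.~Jenei. Residual coherentization of balanced residuated partially ordered semigroups. arXiv:2607.24689, 2026.

\bibitem{Je26b} S.~Jenei. Canonical resolved-transport decomposition and reconstruction of local-unit-aligned ordered semigroups. arXiv:2609.20255, 2026.

\bibitem{JTV} P.~Jipsen, O.~Tuyt, and D.~Valota. The structure of finite commutative idempotent involutive residuated lattices. \emph{Algebra Universalis} 82, 2021. arXiv:2007.14483.

\bibitem{La91} M.~V.~Lawson. Semigroups and ordered categories I: the reduced case. \emph{Journal of Algebra} 141:422--462, 1991.

\bibitem{La98} M.~V.~Lawson. \emph{Inverse Semigroups: The Theory of Partial Symmetries}. World Scientific, 1998.

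\bibitem{McL} D.~McLean. Idempotent semigroups. \emph{American Mathematical Monthly} 61:110--113, 1954.

\bibitem{Pl} J.~P\l onka. On a method of construction of abstract algebras. \emph{Fundamenta Mathematicae} 61:183--189, 1967.

\end{thebibliography}

\end{document}
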